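\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Line}{\mathbb{L}}
\newcommand{\ExDiv}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\half}{\tfrac12}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Positivity and growth of the Welschinger invariants of the projective plane blown up at nine points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a purely real Welschinger invariant of the projective plane blown up at nine real points is positive whenever the corresponding Gromov-Witten invariant is, and that the two are logarithmically equivalent along every big and nef class. This proves the conjecture of Itenberg, Kharlamov and Shustin for nine points, the first case beyond del Pezzo surfaces. The proof uses floor diagrams whose elevators may reverse direction any number of times.
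\end{abstract}

\tableofcontents

\section{Introduction}

We study the sign and the size of the Welschinger invariants of $\CP^2_{r,s}$, the projective plane blown up at $r$ real points and $s$ conjugate pairs. For a real homology class $\zeta$ with $k=c_1(\zeta)-1\geq0$, the Welschinger invariant $W_\zeta$ is a signed count of real rational curves of class $\zeta$ through $k$ real points~\cite{We}. We write $N_\zeta$ for the Gromov-Witten invariant, which counts all rational curves through these points. The number of real curves lies between $|W_\zeta|$ and $N_\zeta$. So, to prove that real curves exist and are plentiful, one needs a lower bound for $|W_\zeta|$.

Horev and Solomon~\cite{HS} computed the Welschinger invariants of $\CP^2_{r,s}$ for all $r,s$ from Solomon's open WDVV equations, for which a proof appears in~\cite{Ch}. Their recursion has terms of both signs. As observed in~\cite{Br,IKS3}, this makes it hard to tell whether an invariant vanishes or how fast the invariants grow. Itenberg, Kharlamov and Shustin~\cite[Conjecture 1]{IKS2} conjectured that
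\[
\lim_{m\to\infty}\frac{\log W_{m\zeta}}{m\log m}=c_1(\zeta)
\]
for every ample class $\zeta$ on $\CP^2_{r,0}$. We prove the following theorem.

\begin{thm}\label{main}
Let $r\leq9$ and let $\zeta\in H_2(\CP^2_{r,0};\Z)$ satisfy $c_1(\zeta)\geq1$.
\begin{enumerate}
\item We have $W_\zeta\geq0$, and $W_\zeta>0$ if and only if $N_\zeta>0$.
\item If $\zeta$ is big and nef, then $W_\zeta>0$, and both $\log W_{m\zeta}$ and $\log N_{m\zeta}$ equal $c_1(\zeta)\,m\log m+O(m)$ as $m\to\infty$.
\end{enumerate}
\end{thm}

The open Gromov-Witten invariants of~\cite{HS} with only boundary constraints equal $2W_\zeta$ up to an explicit sign. So, for $r\leq 9$ and $s=0$, the theorem determines their signs and which of them vanish. Non-negativity also holds in the presence of conjugate blowup points.

\begin{thm}\label{nonneg}
If $r+2s\leq9$ and $s\leq3$, then $W_\zeta\geq0$ for every real class $\zeta$ on $\CP^2_{r,s}$.
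\end{thm}

In terms of plane curves, we obtain the following.

\begin{cor}\label{plane}
Let $a_1\geq\dots\geq a_9\geq0$ and $d\geq a_1+a_2+a_3$ be integers with $d^2>\sum a_i^2$ and $k=3d-\sum a_i-1\geq1$. For any general real points $x_1,\dots,x_9,p_1,\dots,p_k$ of the plane, there is a real irreducible rational curve of degree $d$ with multiplicity $a_i$ at $x_i$ that passes through $p_1,\dots,p_k$.
\end{cor}

We degenerate the surface to a chain of ruled surfaces with a conic bundle at each end (Section~\ref{sec:deg}). The relative anti-canonical bundle of this family is nef on the central fiber, and an elementary count shows that every limit curve consists of \emph{floors}, \emph{elevators} and \emph{tails} (Section~\ref{sec:limit}). Elevators and tails turn around in the conic bundles and may cross the chain arbitrarily often. Tails may be multiply covered and obstructed. We arrange for all such tails to avoid the real locus, and we never compute their contribution. Instead, we show that real curves whose elevators all have odd weight are positive (Section~\ref{sec:sign}) and that the remaining real curves cancel (Section~\ref{sec:cancel}). The lower bounds then come from explicit diagrams (Sections~\ref{sec:diag} and~\ref{sec:proof}). Examples are given in Section~\ref{sec:example}.

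Positivity and logarithmic asymptotics for $r\leq7$ are due to Itenberg, Kharlamov and Shustin; see~\cite{IKS1,IKS3} and the references there. Brugall\'e~\cite{Br} extended the computations, together with positivity results, to del Pezzo surfaces of degree one. Thus the new case of Theorem~\ref{main} is $r=9$. We build on the floor diagrams of Brugall\'e and Mikhalkin~\cite{BM} and their version relative to a conic~\cite{Br}. The conic bundles we use were studied by Shoval and Shustin~\cite{SS} and in~\cite{IKS3}, where the reality of the tangent fibers also plays a role. The cancellation of even weights is familiar from tropical geometry~\cite{Mi}, and floor diagrams with turning elevators occur in the work of Blomme and Schleis~\cite{BS} on M\"obius strips.

We do not prove the conjecture for $r\geq10$. There the anti-canonical class is no longer nef, and the count of Section~\ref{sec:limit} fails.

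\section{Welschinger invariants and rational curves}

\subsection{The invariants}
Let $X=\CP^2_{r,s}$, let $\phi$ be complex conjugation and let $L$ be its fixed locus. An almost complex structure $J$ is \emph{real} if $\phi^*J=-J$. For generic real tame $J$, the real rational $J$-holomorphic curves of class $\zeta$ through $k=c_1(\zeta)-1$ points of $L$ are finite in number, immersed and nodal. The \emph{sign} of such a curve is $(-1)^n$, where $n$ is the number of its isolated real nodes. The invariant $W_\zeta$ is the sum of the signs. The terms nef and big refer to the blowup at very general points. We use the following known facts.

\begin{prop}\label{facts}
\begin{enumerate}
\item $W_\zeta$ is invariant under real deformations~\cite{We} and under pulling $\zeta$ back to the blowup at a further real point~\cite{DH}. Moreover, $|W_\zeta|\leq N_\zeta$.
\item For $s=0$, it is invariant under permutations of the blowup points and Cremona transformations. For $r=9$, these generate the group of all isometries of $H_2(X;\Z)$ fixing the canonical class~\cite{Do}.
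\item We have $\log N_{m\zeta}=c_1(\zeta)\,m\log m+O(m)$ if $N_\zeta\neq0$, $c_1(\zeta)\geq2$ and $\zeta^2>0$, and also if $r\leq9$ and $\zeta$ is ample~\cite[Theorem 1, Corollary 1]{IKS2}.
\end{enumerate}
\end{prop}

So it suffices to prove the theorems when $r+2s=9$.

\subsection{Regularity and gluing}
The next two statements do not require the target to be compact. They concern real rational curves of Chern number $k+1$ with $k$ real marked points mapping to given points.

\begin{prop}[\cite{HLS,IS,We}]\label{regular}
An immersed curve is regular. For generic real $J$, every somewhere injective curve is immersed and nodal. Along a generic path of real $J$, no somewhere injective curve has a non-real critical point.
\end{prop}

Consider real almost complex surfaces $Z_\sigma$ that agree outside a region in which $Z_\sigma$ is the complex surface $\{(x,y,y'):yy'=\sigma\}$. A \emph{broken curve of weight $w$} in $Z_0$ consists of two rational curves, one on each branch. Each meets the double curve $y=y'=0$ in a single point, the same for both, and there $y=\alpha z^w+\cdots$ and $y'=\alpha'z'^w+\cdots$ with $\alpha\alpha'\neq0$. Assume the two components are somewhere injective outside the region and have different images.

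\begin{prop}[\cite{IP,LR}; see \cite{BP} for the real case]\label{gluing}
If $J$ is generic outside the region, the real broken curves through the given points are isolated. For small $\sigma\neq0$, the curves in $Z_\sigma$ through the points near such a broken curve are regular, and they correspond bijectively to the roots $\nu$ of $\alpha\alpha'\nu^w=\sigma$. Their domains are the smoothings $zz'=\nu(1+o(1))$. Real curves correspond to real roots.
\end{prop}

\section{A degeneration of the blowup}\label{sec:deg}

Fix $s\leq3$ and a real class $\zeta$ on $\CP^2_{9-2s,s}$ with $k=c_1(\zeta)-1\geq0$.

\subsection{Two conic bundles}
Let $C\subset\CP^2$ be a smooth real conic with real points. These divide $C$ into two \emph{halves}. Choose distinct real points $q_-,q_+$ inside the real oval. Projection from $q_\pm$ defines a real involution $\iota_\pm$ of $C$. Its fixed points are not real, so it acts on each half as a rotation by $\pi$. Hence $\iota_+$ and $\iota_-$ generate an infinite dihedral group $G$ that preserves each half. The $G$-orbits in $C$ are free, except for the four non-real orbits of the fixed points of $\iota_\pm$ and the orbit formed by the two fixed points of $\iota_+\iota_-$.

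Choose $c_1,\dots,c_8\in C$ in distinct free orbits, with $c_1$ real, forming $s$ conjugate pairs and $8-2s$ real points. Let $Y_-$ be the blowup of $\CP^2$ at $q_-$, and let $Y_+$ be its blowup at $q_+,c_1,\dots,c_8$. The strict transforms of the conic are still denoted by $C$. They have self-intersection $4$ in $Y_-$ and $-4$ in $Y_+$. The lines through $q_\pm$ give a map $\pi_\pm:Y_\pm\to\CP^1$ whose fiber class is $-K_{Y_\pm}-C$. The map $\pi_+$ has eight singular fibers $A_i^+\cup A_i^-$, where $A_i^+$ is the exceptional curve over $c_i$. Each $A_i^\pm$ is a $(-1)$-curve meeting $C$ once.

\begin{lem}\label{contract}
$Y_+$ is a real blowup of the Hirzebruch surface $\mathbb F_4$ at $8-2s$ real points and $s$ conjugate pairs, none on the negative section, and $C$ is that section.
\end{lem}
\begin{proof}
The lines through $c_1$ rule $Y_+$, with $C$ as a section. In each of the eight singular fibers, contract the component disjoint from $C$. These are the lines joining $c_1$ to $c_2,\dots,c_8$ and the exceptional curve over $q_+$.
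\end{proof}

\subsection{The family}
Let $\Delta$ be a small disc with coordinate $t$. Blow up $\CP^2\times\Delta$ along $C\times\{0\}$. Then, $k$ more times, blow up the intersection of the central fiber with the strict transform of $C\times\Delta$. The central fiber becomes a chain $\CP^2\cup R_1\cup\dots\cup R_{k+1}$, where each $R_j\simeq\mathbb F_4$ is ruled over $C$ and meets its predecessor along its negative section.

Now blow up nine disjoint sections, forming a real configuration. One passes through $q_-\in\CP^2$, and the others pass through the eight points of $R_{k+1}$ given by Lemma~\ref{contract}. We obtain a smooth real threefold $\X\to\Delta$ with central fiber
\[
X_0=Y_-\cup R_1\cup\dots\cup R_k\cup Y_+ .
\]
For real $t\neq0$, the fiber $X_t$ is $\CP^2_{9-2s,s}$. Near a double curve of $X_0$ there are coordinates $(x,y,y')$ with $t=yy'$. The rulings identify every double curve with $C$. The \emph{position} of a point of $R_j$ is its image in $C$.

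Choose real points $p_j\in R_j$, $1\leq j\leq k$, off the double curves. Their positions are to lie in distinct free orbits that contain no $c_i$. Extend the $p_j$ to real sections of $\X$. These are our point constraints.

By \emph{degree} we mean degree with respect to $\omega_{\X/\Delta}^{-1}$. On $X_t$ it is the Chern number. On $Y_\pm$ this bundle is the fiber class of $\pi_\pm$, and on $R_j$ it is twice the fiber class. So an irreducible curve in $X_0$ has degree at least $0$. If it lies in some $R_j$, its degree is even.

\subsection{Tracks}
A \emph{link} is an irreducible curve of degree $0$, that is, a component of a fiber. A link is \emph{terminal} if it meets the double curves in only one point. The terminal links are the $A_i^\pm$ and the four fibers of $\pi_\pm$ tangent to $C$. The \emph{track} of a $G$-orbit is the union of the links that meet the double curves at positions in that orbit. It runs along $R_1,\dots,R_k$ at a constant position, turns around in $Y_+$ while its position changes by $\iota_+$, runs back, turns around in $Y_-$, and so on.

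The track of $c_i$ consists of two half-infinite chains, starting with $A_i^+$ and $A_i^-$. The track of a fixed point of $\iota_\pm$ is one half-infinite chain, starting with a tangent fiber. The other tracks have no terminal links. They are doubly infinite chains, except for one closed cycle. The points $p_j$ lie on distinct doubly infinite tracks without terminal links.

Since $\iota_\pm$ preserves each half of $C$, a fiber of $\pi_\pm$ through a non-real point of $C$ is not real. Thus \emph{the track of a non-real orbit is disjoint from the real locus.}

\section{Limit curves}\label{sec:limit}

\subsection{Balanced maps}
Let $u:\Sigma\to X_0$ be a non-constant stable map of genus zero. Let $b$ be a point of a double curve and let $T$ be a connected component of $u^{-1}(b)$. Suppose no component of $\Sigma$ meeting $T$ maps onto the double curve. Then each non-constant branch at $T$ lies on one side of the double curve and has a contact order with it. We call $u$ \emph{balanced} if, for all such $T$, the contact orders on the two sides have the same sum.

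\begin{lem}\label{bal}
A limit of stable maps to $X_t$, as $t\to0$, is balanced.
\end{lem}
\begin{proof}
On the part of a nearby curve close to $T$, the function $y=t/y'$ does not vanish. So its winding numbers along the boundary circles add up to zero. They are the contact orders on one side and minus the contact orders on the other.
\end{proof}

Let $u$ be balanced. A \emph{floor} is a component of $\Sigma$ of positive degree. A \emph{cluster} is a connected component of the union of the components of degree $0$, or a node joining two floors. The floors and clusters are the vertices of a bipartite tree. A cluster that is not contracted maps to a single track.

\begin{lem}\label{walk}
Let $Z$ be a cluster that is not contracted.
\begin{enumerate}
\item $Z$ meets at least one floor, and at least two if its track has no terminal link.
\item If $Z$ meets exactly one floor, then $u(Z)$ is a segment of a track that starts with a terminal link and ends at the image of the attaching point, on a double curve.
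\item If the track has no terminal link and $Z$ meets exactly two floors, then $Z$ is a chain of covers of consecutive links, each totally ramified over both ends.
\end{enumerate}
\end{lem}
\begin{proof}
Take a non-constant component of $Z$ and a point $z$ on it mapping to a point $b$ of a double curve. Let $T$ be the component of $u^{-1}(b)$ containing $z$. If no floor meets $T$, then by balancing some component meeting $T$ covers the next link of the track. Unless that link is terminal, leave this component through a point over the other end of the link, and repeat. Since $\Sigma$ is a finite tree, this \emph{walk} stops at a floor or on a terminal link. Walks from different points of one component stop on different components of $\Sigma$.

A walk directed away from the terminal links stops at a floor. If there are no terminal links, this applies in both directions. This proves (1). In case (2), all outward walks stop at the attaching point, so no inward walk can stop at a floor, and the claim follows. In case (3), the two walks from one component form a chain joining the two floors. A third point over a double curve on some component, or a non-constant component off this chain, would give a walk to a third floor. Contracted components are then excluded by stability.
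\end{proof}

\subsection{Floors, elevators and tails}
\begin{prop}\label{count}
A balanced map of degree $h$ passes through at most $h-1$ of the points $p_j$. If it passes through $h-1$ of them, then the following hold.
\begin{enumerate}
\item Each floor maps isomorphically onto a section of $\pi_\pm$, or onto a section of some $R_j$ through $p_j$. Different floors have different images.
\item Each cluster is either an \emph{elevator}, which is a chain as in Lemma~\ref{walk}(3) passing through one $p_j$, or a \emph{tail}, which is a cluster as in Lemma~\ref{walk}(2). Different elevators lie on different tracks.
\item Each point of a floor on a double curve is an end of an elevator or a tail. The contact order there equals the degree of that cluster over each of its links, except that the degree over a tangent fiber is half as large. We call it the \emph{weight} of the cluster.
\end{enumerate}
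\end{prop}
\begin{proof}
Assign each $p_j$ in the image to one floor or one non-contracted cluster passing through it. A floor $v$ of degree $h_v$ receives at most $h_v-1$ points. Indeed, it passes through at most one $p_j$, and in that case it lies in $R_j$ and $h_v\geq2$. A cluster $Z$ meeting $n_Z$ floors receives at most $n_Z-1$ points. Indeed, $n_Z\geq1$, and $Z$ passes through at most one $p_j$, in which case $n_Z\geq2$ by Lemma~\ref{walk}. If there are $f$ floors, then $\sum_Z(n_Z-1)=f-1$ because we have a tree. So the number of points is at most
\[
\sum_v(h_v-1)+f-1=h-1 .
\]

Suppose equality holds. Then each floor either has degree $1$, or has degree $2$ and receives a point. In particular, no floor lies in a double curve and each $R_j$ contains at most one floor. Each cluster either has $n_Z=1$, or has $n_Z=2$ and receives a point. A contracted cluster with $n_Z=1$ would be unstable. Now (2) follows from Lemma~\ref{walk}, and (3) follows from balancing.

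It remains to exclude two floors $v,v'$ with the same image. Since there is more than one floor, some elevator $e$ ends on $v$, say over $b$. By (3), a cluster ends on $v'$ over $b$. It lies on the track of $e$, so it is $e$. But $e$ has only one end over $b$.
\end{proof}

\subsection{Types}
Consider the real balanced maps through all the $p_j$ whose homology class in $\X$ is that of $\zeta$. Proposition~\ref{count} applies to them. The \emph{type} of such a map consists of its floors, its elevators, and the image, weight and attaching point of each tail.

There are finitely many types. Indeed, the area is fixed, so there are finitely many possibilities for the images and weights of the clusters and for the classes of the floors. A floor in $R_j$ is determined by its intersection with the double curves and by $p_j$. A floor $B\subset Y_\pm$ is determined by its class and its intersection with $C$, because $B-C$ is negative on the fibers and so has no sections. The maps of a given type $\tau$ form a compact set $K_\tau$, in which only the tails vary.

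Conjugation preserves each elevator, since it fixes the $p_j$. It fixes the two ends of an elevator, since they map to distinct real points. So it preserves each floor. A tail is either \emph{real}, and then starts with a real curve $A_i^\pm$, or has image disjoint from the real locus.

\section{Signs of nearby curves}\label{sec:sign}

From now on $t>0$ is small, and curves in $X_t$ are required to pass through the points $p_j$.

\begin{lem}\label{near}
For small $t$, every real genus zero stable map to $X_t$ of class $\zeta$ is close to one of the sets $K_\tau$, has irreducible domain, and is somewhere injective. Conversely, all curves close to $K_\tau$ have class $\zeta$.
\end{lem}
\begin{proof}
Closeness follows from Gromov compactness and Lemma~\ref{bal}. If a sequence of such maps had a node, its two sides would converge to balanced maps of degrees $h_1+h_2=k+1$. By Proposition~\ref{count}, these would pass through at most $k-1$ points. A curve near $K_\tau$ is injective near a general point of a floor, by Proposition~\ref{count}(1). Finally, all line bundles on $X_t$ extend to $\X$, so the limit determines the class.
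\end{proof}

\subsection{Maps of weight one}
\begin{lem}\label{smooth}
Let $u$ be a balanced map of degree $h$ through $h-1$ of the points $p_j$, with all weights equal to $1$. Then $u$ deforms to a unique curve in $X_t$ through these points. This curve is immersed, and it is real if $u$ is. As $t$ varies, these curves sweep out an immersed surface in $\X$.
\end{lem}
\begin{proof}
At each node, $u$ is the embedding of $\{x=0,\ yy'=0\}$ in suitable coordinates. So the normal bundle of $u$ in $\X$ is an extension of $\mathcal O$, the $t$-direction, by a line bundle $\mathcal N$. On each component, $\mathcal N$ is the normal bundle in the corresponding component of $X_0$. Twist $\mathcal N$ down by the $h-1$ points. The result has degree $-1$ on terminal links and on links carrying a point, degree $0$ on the other links, and degree $\ell-1$ on a floor with $\ell$ nodes. A section vanishes on all clusters and then on all floors. The total degree is $-1$, so $H^1$ vanishes too. Hence the deformations of $u$ meeting the sections $p_j$ form a smooth curve with coordinate $t$.
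\end{proof}

\begin{lem}\label{tails}
If $u\in K_\tau$ is a limit of curves in $X_t$, then every tail of $u$ starting with some $A_i^\pm$ has weight $1$. In particular, this holds for the real tails.
\end{lem}
\begin{proof}
Let the tail have image $S$, weight $w$ and endpoint $b$. Prolong $S$ along its track beyond $b$ until it arrives at $Y_-$. Take a second segment, from a terminal link $A^+_{i'}$ with $i'\neq i$ to $Y_-$. The line joining the two arrival points does not pass through $q_-$. Together with the two segments, it forms a balanced map of degree $1$ with all weights $1$.

By Lemma~\ref{smooth}, one branch of the surface swept out by its deformations is a smooth divisor $D$ in a neighborhood of $S$ in $\X$, which cuts out the prolonged segment on $X_0$. The degree of $\mathcal O(D)$ is $-1$ on the terminal link and $0$ on the other links of $S$. The floor attached at $b$ is a section, so it meets $D$ there with multiplicity $1$. Hence the part of a nearby curve that is close to the tail and to a small disc in the floor has intersection number $1-w$ with $D$. It is not contained in $D$, so $1-w\geq0$.
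\end{proof}

We discard the types that have a real tail of weight greater than $1$.

\subsection{The sign formula}
Let $u':\Sigma\to X_t$ be a real curve near $K_\tau$, and choose one half $\Sigma^+$ of its domain. Each floor $v$ projects isomorphically to $C$ or to $C/\iota_\pm$. So the part of $\Sigma^+$ near $v$ singles out one half of $C$, which we record by $\epsilon(v)=\pm1$. The \emph{twist} of an elevator $e$ joining $v$ and $v'$ is $\eta_e=\epsilon(v)\epsilon(v')$. It does not depend on the choice of $\Sigma^+$.

\begin{prop}\label{sign}
Let $t$ be small and let $J$ be a real almost complex structure sufficiently close to the complex structure of $X_t$. A real $J$-holomorphic curve $u'$ near $K_\tau$ has no real critical point. If it is nodal, its sign is
\[
\prod_e\eta_e^{\,w_e-1},
\]
where $e$ runs over the elevators and $w_e$ is the weight of $e$.
\end{prop}
\begin{proof}
The isolated real nodes correspond to the points of $\Sigma^+$ that map to $L$. Cut $\Sigma$ along small circles on the floors around the ends of the clusters. The pieces near floors are $C^1$-close to embedded real curves, and the pieces near non-real tails avoid $L$. These contribute no isolated real nodes and no real critical points.

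Let $A$ be the annulus near an elevator $e$ of weight $w$. Near each link of $e$ there are real product coordinates $(x,y)$, where $x$ is the position, transported by $G$, and $y$ has its zero and pole on the double curves. The sign of $\im x$ tells the two halves of $C$ apart. Near the nodes we have real holomorphic coordinates $(x,y,y')$ with $t=yy'$. After rescaling or inverting the fiber coordinates and patching by a $\phi$-invariant partition of unity, we get equivariant coordinates $(x,y)\in\C\times\C^*$ on a neighborhood of $e$ in $X_t$. In these coordinates, $L=\{\im x=\im y=0\}$.

We claim that $y\circ u'$ is an immersion of $A$. Suppose first that $J$ is the complex structure. Away from the nodes, $y\circ u'$ is $C^1$-close to an unbranched cover. On a neck with coordinate $z$, the function $z\partial_z\log y$ is holomorphic and close to $\pm w$ on both boundary circles, hence throughout. For fixed $t$, nearby $J$-holomorphic curves are $C^1$-close to holomorphic ones by Lemma~\ref{near}, so the claim holds for them too.

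On each boundary circle of $A$, the argument of $y$ is monotone and winds $w$ times. So $\{\im y=0\}$ consists of $2w$ disjoint arcs crossing $A$. Two of them form the real part of $A$, and $w-1$ lie in $\Sigma^+$. On each of the latter, $\im x$ has sign $\epsilon(v)$ at one end and $\epsilon(v')$ at the other. Its zeros are simple, because the branches of an isolated real node are transverse to $L$. So $A$ contributes $\eta_e^{\,w-1}$ to the sign.

On the disc near a real tail, the same construction gives a coordinate $y\in\C$ for which $y\circ u'$ is an equivariant embedding, since the weight is $1$. So this disc contributes nothing.
\end{proof}

\section{Cancellation of even elevators}\label{sec:cancel}

Proposition~\ref{gluing} does not apply to the degeneration $t\to0$, because tails starting with a tangent fiber may be obstructed. We therefore keep $t$ fixed and shrink only one neck, near one point of a double curve.

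\begin{prop}\label{cancel}
Suppose $\tau$ has an elevator $e$ of even weight $w$. For small $t$ and generic real $J$ close to the complex structure, the signs of the real curves near $K_\tau$ add up to zero.
\end{prop}
\begin{proof}
\emph{A two-parameter family.} Let $b$ be the image of an end of $e$, and take real coordinates $(x,y,y')$ centered at $b$ with $t=yy'$. The maps in $K_\tau$ have exactly two branches through $b$, one on $e$ and one on the floor. Choose $\rho'\ll\rho\ll1$ so that they meet the box $\{|x|\leq\rho,\ |y|,|y'|\leq2\rho'\}$ only in these branches and avoid its side $|x|=\rho$.

For small $t,\sigma$, remove from $X_t$ its intersection with $\{|x|\leq\rho,\ |y|,|y'|\leq\rho'\}$ and glue in the surface
\[
\{|x|<\rho,\ |y|,|y'|<2\rho',\ yy'=\sigma\}.
\]
We glue by the coordinates $(x,y)$ where $|y|>\rho'$, and by $(x,y')$ where $|y'|>\rho'$. The resulting open surfaces $X_{t,\sigma}$ are the fibers of a real holomorphic family with smooth total space. The surface $X_{t,t}$ is an open subset of $X_t$ that contains all curves near $K_\tau$.

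\emph{Compactness.} Choose small neighborhoods $\U'\Subset\U$ of $K_\tau$ in the space of stable maps to the total space. We consider real maps in $\overline\U$ through the $p_j$. For $\sigma=0$ and $t\neq0$, we require them to be balanced along $y=y'=0$. The proof of Lemma~\ref{bal} is local, so their limits as $(t,\sigma)\to(0,0)$ are balanced maps to $X_0$. These limits are close to $K_\tau$ and hence belong to $K_\tau$. So for small $(t,\sigma)$ all our maps lie in $\U'$.

The proofs of Lemma~\ref{near} and Proposition~\ref{sign} apply to these maps without change. Thus, for $t,\sigma>0$, they are irreducible and somewhere injective, have no real critical points, and obey the sign formula. For $\sigma=0$ they are broken curves of weight $w$. Each of the two components has a part close to a floor, so it is somewhere injective outside the box. Now fix $t$. By Gromov compactness, all this remains true for $\sigma\in[0,t]$ when the complex structure is slightly perturbed.

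\emph{Small $\sigma$.} Take a generic real perturbation $J_0$ supported outside the box. It makes sense on every $X_{t,\sigma}$. There are finitely many real broken curves in $\U$, and by Proposition~\ref{gluing} they account for all real curves in $\U$ when $\sigma=\sigma_0>0$ is small. Since $w$ is even, each broken curve has either no real smoothing or two, with parameters $\pm\nu$. Changing the sign of $\nu$ exchanges the halves of the domain on one side of the node. This reverses $\eta_e$ and preserves all other twists. So the number $n(\eta)$ of real curves with twists $\eta$ does not change when $\eta_e$ is reversed. As the curves are regular, we may perturb $J_0$ further to make it generic.

\emph{Return to $\sigma=t$.} Join $(X_{t,\sigma_0},J_0)$ to $(X_{t,t},J)$ by a generic path of small real perturbations, with $\sigma\in[\sigma_0,t]$. The real curves in $\U$ have no real critical points, and by Proposition~\ref{regular} they have no non-real ones. So they are all regular. They form a compact family, which is therefore a covering of the interval. The twists are locally constant, so the numbers $n(\eta)$ are the same at both ends. By Proposition~\ref{sign}, reversing $\eta_e$ reverses the sign, and the total is zero.
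\end{proof}

Combining Lemma~\ref{near} with Propositions~\ref{sign} and~\ref{cancel}, we obtain the following.

\begin{thm}\label{odd}
For small $t$ and generic real $J$ close to the complex structure of $X_t$, the invariant $W_\zeta$ is the number of real $J$-holomorphic curves near the types whose elevators all have odd weight. In particular, $W_\zeta$ is at least the number of types with all weights equal to $1$.
\end{thm}

The last statement follows from Lemma~\ref{smooth}, since an immersed curve persists when $J$ is perturbed. Theorem~\ref{nonneg} is now proved.

\section{Floor diagrams}\label{sec:diag}

For the rest of the paper $s=0$, so all the $c_i$ are real.

\subsection{Diagrams of weight one}
A \emph{path} is a piecewise monotone path in $[0,1]$ that changes direction only at $0$ and $1$. Each change of direction is a \emph{reversal}. A \emph{diagram} is a finite tree with the following data. Each vertex is a \emph{line} at height $0$, a \emph{middle floor} at a height in $(0,1)$, or a \emph{top floor} at height $1$. Each edge, called an elevator, is a non-constant path joining the heights of its vertices. A vertex may also carry tails, which are paths from height $1$ to the vertex, each with a label $i^\pm$, $1\leq i\leq8$. We require:
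\begin{itemize}
\item Exactly two paths end at each line.
\item At each middle floor, four more paths arrive from above than from below.
\item A top floor has no tails. It carries a vector in $\{\pm\half\}^8$ whose number of negative entries has the parity of the number of its elevators.
\item Two tails at one vertex differ in their labels or in their numbers of reversals.
\end{itemize}
Let $h$ be the number of vertices, with middle floors counted twice. There are $h-1$ middle floors and elevators in all. A \emph{marking} is a choice of an interior point on each elevator, such that the heights of these points and of the middle floors are distinct and lie in $(0,1)$. We number these $h-1$ objects by increasing height.

\begin{lem}\label{realize}
A marked diagram with $h=k+1$ defines a real balanced map through $p_1,\dots,p_k$ with all weights $1$. The map determines the tree and the numbering.
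\end{lem}
\begin{proof}
Let heights $0$ and $1$ correspond to $Y_-$ and $Y_+$, and let the $j$th marked height correspond to $R_j$. Realize an elevator with number $j$ as a segment of the track of $p_j$, so that its marked point corresponds to the link through $p_j$. Realize a tail with label $i^\pm$ as a segment starting with $A_i^\pm$. The segments arriving at a given vertex do so at distinct real positions. For a vertex in $Y_\pm$, no two of these positions are exchanged by $\iota_\pm$.

A line is realized by the line through the two given points of $C\subset Y_-$. A middle floor in $R_j$ is the graph of a meromorphic section of a line bundle of degree $4$ with prescribed simple zeros and poles, scaled to pass through $p_j$.

For a top floor, take the divisor on $C$ formed by the given positions and by the $c_i$ with negative $i$th entry. It has even degree $2n$. On the blowup of the plane at $q_+$, with exceptional curve $E$, the system $|nH-(n-1)E|$ has dimension $2n$ and restricts injectively, hence bijectively, to the divisors of degree $2n$ on $C$. The member cutting out our divisor contains no fiber, so it is a section. We take its strict transform in $Y_+$. All these curves are unique and therefore real.
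\end{proof}

\subsection{Homology classes}
Let $\ExDiv_9$ be the exceptional curve over $q_-$, and let $v_i=A_i^--A_i^+$. These classes are orthogonal to $C$, so they define classes in $X_t$. The $v_i$ have square $-4$. They are orthogonal to each other, to $\ExDiv_9$ and to the canonical class $K$. Hence a class $\zeta$ is determined by the numbers
\[
h=c_1(\zeta),\qquad a=\zeta\cdot\ExDiv_9,\qquad\lambda_i=\half\,\zeta\cdot v_i\quad(1\leq i\leq8).
\]
Classes with $a=0$ are written $(h;\lambda)$. They are equal to $h(\ExDiv_9-K)-\half\sum\lambda_iv_i$, so their intersection form is $hh'-\lambda\cdot\lambda'$. For the class of a diagram, $h$ is as above and $a$ is the number of reversals at height $0$. The vector $\lambda$ is the sum of the vectors of the top floors and of a term $\pm e_i$ for each tail $i^\pm$, where $e_i$ is the $i$th unit vector.

Unless stated otherwise, tails below have no reversal. A \emph{pendant} is a line with a tail $1^+$ and one elevator. Consider three kinds of diagram: a single top floor, a line with tails $1^+,i^+$, and a top floor joined to two pendants. Smoothing their nodes topologically, we get integral classes
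\[
\ExDiv_1=(1;\half,\dots,\half),\qquad\ExDiv_i=(1;e_1+e_i)\quad(2\leq i\leq8),\qquad\Line=(3;\tfrac52,\half,\dots,\half).
\]
The classes $\Line,\ExDiv_1,\dots,\ExDiv_9$ are orthogonal, with squares $1,-1,\dots,-1$, and $3\Line-\sum\ExDiv_i=-K$. By Proposition~\ref{facts}(2), we may use them as the standard basis.

Cremona transformations and permutations bring any nef class to the form $d\,\Line-\sum a_i\ExDiv_i$ with $a_1\geq\dots\geq a_9\geq0$ and $d\geq a_1+a_2+a_3$. Such a \emph{reduced} class is a combination $\sum_{j=0}^9n_jP_j$, with integers $n_j\geq0$, of the nef classes
\begin{align*}
P_0&=\Line, &
P_1&=\Line-\ExDiv_1=(2;2e_1),\\
P_2&=2\Line-\ExDiv_1-\ExDiv_2=(4;\tfrac72,-\half,\half,\dots,\half), &
P_j&=3\Line-\ExDiv_1-\dots-\ExDiv_j\quad(j\geq3).
\end{align*}
For $3\leq j\leq8$ we have $P_j=(9-j;\,(8-j)e_1+e_{j+1}+\dots+e_8)$. The class $P_9=-K$ has $h=0$, $a=1$ and $\lambda=0$.

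\subsection{Existence of diagrams}
We use three operations. Each preserves the existence of a tail and of a middle floor.
\begin{enumerate}
\item[(a)] Add two reversals to a tail that has the most reversals. This adds $P_9$ to the class.
\item[(b)] Replace a tail by a new line carrying a tail with the same label, together with an elevator that rises from this line, reverses at height $1$, and then follows the old tail. This adds $P_8$.
\item[(c)] Given a diagram with an elevator and a diagram with a middle floor, reparametrize the heights of the second so that the elevator crosses the height of the floor. Cut the elevator there and attach both pieces to the floor. The classes add.
\end{enumerate}

Table~\ref{tab} lists diagrams consisting of one middle floor and some pendants. The elevator of a pendant either arrives directly from below, or reverses once and arrives from above. In the last row, the second tail $1^+$ reverses once and arrives from below.

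\begin{table}[ht]
\centering
\caption{Diagrams with a middle floor.}\label{tab}
\begin{tabular}{|l|l|c|c|}
\hline
Class & Tails of the middle floor & Pendants below & Pendants above\\
\hline
$2P_0$ & $1^+,2^+,\dots,8^+$ & $4$ & $0$\\
$P_0+P_2$ & $1^+,2^+,2^-,3^+,\dots,8^+$ & $5$ & $0$\\
$2P_2$ & $1^+,2^-,3^+,\dots,8^+$ & $5$ & $1$\\
$P_j$, $3\leq j\leq7$ & $1^+,2^+,2^-,(j+1)^+,\dots,8^+$ & $7-j$ & $0$\\
$2P_8$ & $2^+,2^-,3^+,3^-$ & $0$ & $0$\\
$P_1+P_8$ & $1^+,2^+,2^-,3^+,3^-$ & $1$ & $0$\\
$P_1+P_9$ & $1^+,2^+,2^-,3^+,3^-,1^+$ & $0$ & $0$\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{exist}
Every reduced class $\zeta$ with $\zeta^2>0$ has a diagram. For $m\geq3$, the class $m\zeta$ has a diagram with a middle floor and an elevator.
\end{lem}
\begin{proof}
Each of $P_0,\dots,P_7$ has a diagram with an elevator. For $P_0$ and $P_2$, join two or three pendants to a top floor with vector $(\half,\dots,\half)$ or $(\half,-\half,\half,\dots,\half)$ respectively. For $P_3,\dots,P_6$, use the table. For $P_1$ and $P_7$, join two lines by an elevator with one reversal, and give them the tails $1^+,1^+$ or $1^+,8^+$ respectively.

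Write $\zeta=\sum n_jP_j$. If this sum contains a class from the table, add the remaining terms by (c), (b) and (a). The result has a middle floor. Otherwise,
\[
n_3=\dots=n_7=0,\qquad n_0+n_2\leq1,\qquad n_8\leq1,\qquad n_1(n_8+n_9)=0 .
\]
If $n_0+n_2=1$, join $2n_1$ more pendants to the top floor and apply (b) and (a). If $n_0=n_2=0$, then $\zeta^2>0$ forces $n_1=0$ and $n_8=1$. In this case, apply (a) to a line with tails $2^+,2^-$.

Since $\zeta^2>0$, either $n_j>0$ for some $j\neq1,9$, or both $n_1$ and $n_9$ are positive. So $m\zeta$ contains a class from the table when $m\geq2$. For $m\geq3$, its diagram has $h\geq3$, and therefore has an elevator.
\end{proof}

\section{Proof of positivity and asymptotics}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $r=9$. A big and nef class may be assumed reduced. It has a diagram by Lemma~\ref{exist}, so $W_\zeta>0$ by Lemma~\ref{realize} and Theorem~\ref{odd}.

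\emph{Part (1).} Non-negativity is Theorem~\ref{nonneg}, and $N_\zeta=0$ implies $W_\zeta=0$. Suppose $N_\zeta>0$. By positivity of intersections, $\zeta$ is either an exceptional class, in which case $W_\zeta=1$, or can be reduced. A reduced class with $c_1\geq1$ and square zero is a multiple of $P_1$. For such a class, $N_\zeta>0$ only if $\zeta=P_1$, and $W_{P_1}=1$. The other reduced classes with $c_1\geq1$ are big and nef.

\emph{Upper bound in part (2).} Proposition~\ref{facts}(3) gives the asymptotics of $N_{m\zeta}$. This includes the case $c_1(\zeta)=1$, because then $\zeta=P_8+n_9P_9$ is ample on $\CP^2_{9,0}$ or is pulled back from an ample class on $\CP^2_{8,0}$. Now use $W_{m\zeta}\leq N_{m\zeta}$.

\emph{Lower bound in part (2).} Fix a diagram $\D$ of class $3\zeta$ with a middle floor $v$ and an elevator $e$. Let $\D'$ and $\D''$ be reparametrizations of $\D$ in which $v$ has two different heights, both crossed by one monotone piece of $e$ in $\D$. For $m\geq6$, write $m=3\mu+m_0$ with $m_0\in\{3,4,5\}$. Take $\mu$ diagrams in the periodic order
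\[
\D,\ \D',\ \D,\ \D'',\ \D,\ \D',\ \dots
\]
As in (c), cut the elevator $e$ of each copy of $\D$ at the floors $v$ of its one or two neighbors. Then attach a fixed diagram of class $m_0\zeta$ by (c). We get a diagram of class $m\zeta$ whose valences are bounded independently of $m$.

Choose a point in the interior of a monotone piece of each elevator. We can do so in such a way that the heights of these points and of the middle floors take at most $B$ values, with $B$ independent of $m$. There are $k=m\,c_1(\zeta)-1$ such objects. Suppose $k_1,\dots,k_B$ of them lie at the respective heights. By moving them slightly, we can break the ties in any order and obtain a marked diagram. This gives
\[
k_1!\cdots k_B!\ \geq\ k!/B^k
\]
numberings. By Lemma~\ref{realize}, two of them give the same map only if they differ by an automorphism of the tree. The tree has at most $k+1$ vertices and bounded valence, so it has at most $B_1^k$ automorphisms for some constant $B_1$. By Theorem~\ref{odd},
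\[
W_{m\zeta}\ \geq\ \frac{k!}{(BB_1)^k},
\]
and Stirling's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{plane}]
The class $\zeta=d\,\Line-\sum a_i\ExDiv_i$ is big and nef, so $W_\zeta>0$. Since $k\geq1$ and the points are general, every genus zero stable map of class $\zeta$ through the $p_j$ is an immersion of $\CP^1$, by~\cite[Theorem 4.1]{GP}. These maps are regular, so the number of real ones does not change under a small real perturbation of the complex structure. It is therefore at least $W_\zeta$.
\end{proof}

\section{Example computations}\label{sec:example}

We compare the lower bound of Theorem~\ref{odd} with known values. Classes are written $(d;a_1,a_2,\dots)$, with exponents for repeated multiplicities.

\begin{table}[ht]
\centering
\caption{Types of weight one and Welschinger invariants.}
\begin{tabular}{|l|c|l|c|}
\hline
Class & $k$ & Types of weight one & $W_\zeta$\\
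\hline
$P_8=(3;1^8)$ & $0$ & $8$ & $8$\\
$P_7=(3;1^7)$ & $1$ & $6+2$ & $8$\\
$P_1+P_8=(4;2,1^7)$ & $2$ & $21+21+4$ & $48$\\
$2P_8=(6;2^8)$ & $1$ & $28+16$ & $46$\\
$P_8+P_9=(6;2^8,1)$ & $0$ & $28+16$ & $46$\\
\hline
\end{tabular}
\end{table}

For $P_8$, the types are the lines with tails $i^+,i^-$. For $P_7$, there are six middle floors with tails $1^+,8^+,i^+,i^-$, and two markings of a pair of lines. For $P_1+P_8$, the three terms count a middle floor with a pendant below, a middle floor with a pendant above, and a chain of three lines.

For $2P_8$, there are $28$ middle floors with tails $i^\pm,j^\pm$, and $16$ marked pairs of lines with tails $i^+,i^-$. The value $46$ is taken from~\cite[Table 2]{HS}. The class $P_8+P_9$ has the same invariant, since a blowup point of multiplicity one is equivalent to a point constraint, but its types are different. There are $28$ conics through $q_-$ with tails $i^\pm,j^\pm$, and $16$ lines with tails $i^+,i^-$, one of which reverses twice.

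In each of the last three rows there is one further type without even elevators. In it, a floor carries a conjugate pair of tails of weight $2$ that start with the tangent fibers of $\pi_+$. Comparison with the known values shows that this type accounts for two real curves in each case.

\end{document}
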